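# Exact crossover from spin waves to paramagnons in a frustrated ferromagnet near its spin-glass boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse dynamic susceptibility of a three-dimensional soft-moment magnet with random exchange of both signs is obtained exactly, in the limit of large coordination, for all wave vectors and frequencies. Near the spin-glass boundary, ferromagnetic spin waves become overdamped at a critical wave number $q_0\propto M^{3/2}$, where $M$ is the magnetization. The line shape through this crossover is found in closed form. At larger wave numbers the response is paramagnon-like, and it is the same function on both sides of the boundary.

&nbsp;

In reentrant spin glasses, long-range ferromagnetic (FM) order coexists with strongly damped spin waves, and a spin-glass (SG) state appears on cooling [1,2]. Neutron scattering on Fe$_{0.7}$Al$_{0.3}$ by Bao *et al.* [3] showed that FM spin waves propagate only below a wave number $q_0\approx0.13$ Å$^{-1}$. Beyond it, constant-$\mathbf q$ scans lose their finite-energy peak, while constant-energy scans keep a peak at finite $\mathbf q$. At 5 meV and above, the susceptibility is the same in the FM and SG phases. The value of $q_0$ came from the crossing of two empirical fits, and its collapse on approach to the SG state was a conjecture.

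A microscopic theory is difficult because the spin-wave matrix of a frustrated magnet depends on a ground state that is itself a function of the disorder [4,5]. Hydrodynamic theories take the stiffness and damping as inputs [6,7]. The Mattis model has a known ground state but no frustration [4,8]. Infinite-range theories have no wave vector [9]. Precession in soft-spin models has been treated approximately [10], and diluted or frustrated lattices have been studied numerically [5,11]. In this work we solve a frustrated lattice model exactly, keeping the correlation between ground state and exchange. We derive the crossover, its line shape, the law by which $q_0$ vanishes, and the equality of the FM and SG spectra beyond it. We know of no earlier exact derivation of these results from a frustrated Hamiltonian.

The model combines the spherical spin glass of Kosterlitz, Thouless and Jones [12] with Wegner's orbital lattice [13]. Each cell $\mathbf x$ of a finite periodic cubic lattice holds $N$ classical three-component moments, and there are $n$ moments in all. The energy is

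$$
\mathcal H=-\tfrac12\sum_{ij}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-B\sum_iS_i^z,\qquad \sum_i|\mathbf S_i|^2=n. \tag{1}
$$

For $i$ in cell $\mathbf x$ and $j$ in cell $\mathbf y$, $J_{ij}=J_0w_{\mathbf{x-y}}/N+W_{ij}$ with $J_0\ge0$. The $W_{ij}=W_{ji}$ are independent centered Gaussians of variance $w_{\mathbf{x-y}}/N$. The disorder sets the unit of energy, and $\hbar=1$. The weights $w_{\mathbf x}\ge0$ have finite range and cubic symmetry, connect the lattice, sum to one, and vanish at $\mathbf x=0$. We write

$$
\gamma=\sum_{\mathbf x}w_{\mathbf x}e^{i\mathbf q\cdot\mathbf x},\qquad \epsilon=1-\gamma\simeq\ell^2q^2,\qquad \ell^2=\tfrac16\sum_{\mathbf x}w_{\mathbf x}|\mathbf x|^2 .
$$

We take $N\to\infty$ at $B>0$, and then $B\to0$. The lattice may be enlarged afterwards, so that $\mathbf q$ becomes continuous.

The constraint lets the moment sizes adapt to their environment, as Fe moments do in Fe-Al [14]. The motion is pure precession, $\dot{\mathbf S}_i=-\mathbf S_i\times\partial\mathcal H/\partial\mathbf S_i$. It conserves every length and contains no added damping.

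The ground state will be shown to be $\mathbf S_i=v_i\hat{\mathbf z}$, with $L_Nv=B\mathbf 1$ and $L_N=\lambda_N-J$ positive definite. Let $\phi_i=e^{i\mathbf q\cdot\mathbf x}$ and $\langle f,f'\rangle=n^{-1}\sum_i\bar f_if_i'$, with norm $\|f\|$. A weak transverse field $\phi e^{-i\omega t}$ induces $S^x+iS^y=ue^{-i\omega t}$, where

$$
(vL_N-\omega)u=v\phi,\qquad \chi_N(\mathbf q,\omega)=\langle\phi,u\rangle . \tag{2}
$$

Here $v$ acts as a diagonal matrix. Unpolarized neutrons measure the imaginary part of $\chi_\perp(\omega)=\frac12[\chi(\omega)+\chi(-\omega^*)^*]$. The classical line shape is proportional to $\chi_\perp''/\omega$.

To state the solution, let $a$ be the unique number in $0<a<\min(1,1/J_0)$ with

$$
B=M(1/a-J_0),\qquad M=\sqrt{1-a^2}, \tag{3}
$$

and put $\lambda=a+1/a$. As $B\to0$, $a\to1/J_0$ in the FM phase, $J_0>1$. In the SG phase, $J_0\le1$, one has $a\to1$ and $M\to0$. These are the static phases of Ref. [12]. Let $\mathbb E$ average over a Gaussian variable $v$ of mean $M$ and variance $a^2$. For $\operatorname{Im}\omega>0$, define $G(\omega)$ by

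$$
G=\mathbb E\,g,\qquad g(v)=\frac{v}{hv-\omega},\qquad h=\lambda-G,\qquad \Lambda\equiv\mathbb E|g|^2<1 . \tag{4}
$$

Our central result is that, with probability one, $\chi_N$ converges to

$$
\chi(\mathbf q,\omega)=\frac{GR+MC}{AR-\Omega C}. \tag{5}
$$

Here $\Omega=\omega-\gamma B$, $p=\mathbb E[vg]=(M+\omega G)/h$, and

$$
\begin{aligned}
R&=\epsilon\,[\lambda-(1+\gamma)G],\\
A&=1-\gamma\,(J_0G-Mp/a),\\
C&=\gamma\,[(2/a-\gamma G)p-MG/a]=MA+\Omega G-pR .
\end{aligned} \tag{6}
$$

The formula holds for all $J_0\ge0$ and $B>0$. For $\mathbf q\ne0$ it also holds in the limit $B\to0$. At $\mathbf q=0$ it gives $M/(B-\omega)$, as spin conservation requires.

We begin the proof by showing that Eq. (4) has exactly one solution for each $0<a\le1$ and $\operatorname{Im}\omega>0$. Two solutions would obey $G_1-G_2=(G_1-G_2)\mathbb E[g_1g_2]$, so they coincide by the Cauchy–Schwarz inequality. For imaginary $\omega$ and $a<1$, we have $|g|\le1/(\lambda-1)<1$ whenever $|G|\le1$. The map $G\mapsto\mathbb Eg$ is then a contraction of the unit disk, so a solution exists.

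Finite $\Lambda$ forces $\omega/h$ to be nonreal, and $|\mathbb Eg^2|\le\Lambda<1$. By the implicit function theorem, the set of $(a,\omega)$ admitting a solution is open, and $G$ is analytic in $\omega$. By Fatou's lemma, a limit of solutions has $\Lambda\le1$, hence nonreal $\omega/h$, and it solves $G=\mathbb Eg$. To exclude $\Lambda=1$, multiply $g^*=|g|^2(h-\omega/v)$ by $\omega^*$ and average. This gives

$$
-\operatorname{Im}(\omega G)=\Lambda\operatorname{Im}[\omega^*(\lambda-G)] .
$$

For $\Lambda=1$ it follows that $\operatorname{Re}G=\lambda/2\ge1$. But $|G|<\sqrt\Lambda$, because $g$ is not constant. The set is therefore also closed, and so it is the whole domain. By continuity from the imaginary axis, $\operatorname{Im}(\omega/h)>0$ throughout.

We use two known results on Gaussian matrices. The first is that $\limsup\|W\|\le2$ almost surely [15]. The second is the rigorous form of the cavity method [16,17]. Generate real vectors $X^l,Z^l$, for finitely many $l=0,1,\dots$, by

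$$
X^l_i=f^l_{\mathbf x}(Z^0_i,\dots,Z^{l-1}_i),\qquad
Z^l_i=(WX^l)_i-\sum_{l'<l}X^{l'}_i\sum_{\mathbf y}w_{\mathbf{x-y}}\,\mathbb E_{\mathbf y}\frac{\partial f^l_{\mathbf y}}{\partial Z^{l'}} . \tag{7}
$$

The functions $f$ are smooth, with polynomially bounded derivatives. Then the average over cell $\mathbf x$ of any such function of the $Z$'s converges almost surely to its expectation $\mathbb E_{\mathbf x}$ over centered Gaussians with

$$
\mathbb E_{\mathbf x}[Z^lZ^{l'}]=\sum_{\mathbf y}w_{\mathbf{x-y}}\,\mathbb E_{\mathbf y}[X^lX^{l'}] . \tag{8}
$$

This is the master theorem of Ref. [17], applied to the independent blocks of $W$ and their transposes. We call $Z^l$ the Gaussian part of $WX^l$, and the subtracted term the reaction. Complex vectors are treated as pairs of real ones.

The ground state follows from the Chebyshev recursion $y^0=\phi$, $y^1=W\phi$, $y^{l+1}=Wy^l-y^{l-1}$. It has the form (7), with $X^l=y^l$ and $Z^l=y^{l+1}$. Thus the $y^l$ with $l\ge1$ become centered Gaussians, and for $\mathbf q=0$ they are independent with unit variance. For $B>0$ and large $N$, the series

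$$
(\lambda-W)^{-1}\phi=\sum_{l\ge0}a^{l+1}y^l \tag{9}
$$

converges in norm, uniformly in $N$. Hence $\Pi(\lambda-W)^{-1}\Pi\to a\Pi$, where $\Pi$ projects on vectors that are constant in each cell.

The mean exchange $J-W$ acts within the range of $\Pi$, with eigenvalues $J_0\gamma\le J_0$. Since $aJ_0<1$, which remains true for slightly smaller $\lambda$, the matrix $L=\lambda-J$ is bounded below by a positive constant. Summing the finite-rank perturbation also gives

$$
\langle\phi,L^{-1}\phi\rangle\to\chi(\mathbf q,0)=\frac{a}{1-aJ_0\gamma}. \tag{10}
$$

Now take $\mathbf q=0$ in Eq. (9), and let $\tilde v=M\sum_la^ly^l$. Its entries are asymptotically Gaussian, with mean $M$ and variance $a^2$. Therefore $\|\tilde v\|\to1$ and, by Eq. (3), $\|L\tilde v-B\mathbf 1\|\to0$. The logarithmic derivative of $\|(\lambda'-J)^{-1}\mathbf 1\|$ with respect to $\lambda'$ is bounded away from zero near $\lambda$. So there is a $\lambda_N\to\lambda$ for which $v=BL_N^{-1}\mathbf 1$ has norm exactly one, and $\|v-\tilde v\|\to0$. Every configuration obeying the constraint satisfies

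$$
\mathcal H(\mathbf S)-\mathcal H(v\hat{\mathbf z})=\tfrac12\sum_{ij}(L_N)_{ij}(\mathbf S_i-v_i\hat{\mathbf z})\cdot(\mathbf S_j-v_j\hat{\mathbf z}).
$$

Hence $v\hat{\mathbf z}$ is the unique ground state, and $M$ is its magnetization.

Let $s$ and $s'$ be the series for $\tilde v$ truncated at $l_0$ and $l_0-1$. Then $s=M+az$, where $z$ is the Gaussian part of $Ws'$. In the next step we let $N\to\infty$ and then $l_0\to\infty$. In this limit $\|v-s\|$ and $\|s-s'\|$ vanish, and $z$ is standard normal.

To solve Eq. (2), we introduce a trial local response $\bar u(v)=g(v)\Phi(v)$, with

$$
\Phi(v)=1+\gamma\Big[J_0m+U\,\frac{v-M}{a}+Kv\Big],\qquad K=\frac{U-Mm}{a}-\gamma GU . \tag{11}
$$

We require $m=\mathbb E\bar u$ and $U=\mathbb E[v\bar u]$. The first condition is $Am-CU=G$. Given the first, the second is equivalent to $hU-\omega m=\mathbb E[v\Phi]$. Using $\mathbb Ev^2=1$ and $(2-M^2)/a=\lambda$, this reads $RU-\Omega m=M$. Thus $m$ equals the right side of Eq. (5).

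As $\omega\to i\infty$, $\omega G\to-M$ and $\omega p\to-1$, so $AR-\Omega C\to\lambda$. This determinant therefore has only isolated zeros, which we exclude for the moment.

Set $\eta^0=0$, and define successively

$$
u^t=\phi\,\bar u(s)+g(s)\eta^t,\qquad \eta^{t+1}=\zeta^{t+1}-\gamma U\phi z,
$$

where $\zeta^{t+1}$ is the Gaussian part of $Wu^t$. If $\eta^t$ is independent of $z$, Eq. (8) gives $\mathbb E_{\mathbf x}[\zeta^{t+1}z]=\gamma U\phi$. Then $\eta^{t+1}$ is uncorrelated with $z$. By induction, the $\eta$'s are jointly independent of $z$. In particular, $\langle\phi,u^t\rangle\to m$.

For $t\ge1$, the mean derivative of $u^t$ with respect to $\zeta^t$ is $G$. By Gaussian integration by parts, its mean derivative with respect to $z$ is $\phi(\mathbb E[z\bar u]-\gamma GU)=\phi K$. Adding the reaction and the mean exchange to $\zeta^{t+1}$, we obtain

$$
Ju^t=\eta^{t+1}+Gu^{t-1}+\phi\,[\Phi(s)-1]+o(1).
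$$

Let $\psi=\omega[\phi\Phi(s)+\eta^t]/(hs-\omega)$. Then $s\psi=\omega u^t$ and $hu^t-\psi=\phi\Phi(s)+\eta^t$. It follows that

$$
L_Nu^t=\phi+\psi+e^t,\qquad e^t=G(u^t-u^{t-1})+\eta^t-\eta^{t+1}+o(1). \tag{12}
$$

Since $u^t-u^{t-1}=g(s)(\eta^t-\eta^{t-1})$, Eq. (8) gives

$$
\max_{\mathbf x}\mathbb E_{\mathbf x}|\eta^{t+1}-\eta^t|^2\le\Lambda\max_{\mathbf x}\mathbb E_{\mathbf x}|\eta^t-\eta^{t-1}|^2 .
$$

The error $e^t$ therefore vanishes as $t\to\infty$.

It remains to compare $u^t$ with the true response. The matrix $H=L_N^{1/2}vL_N^{1/2}$ is symmetric, and

$$
(vL_N-\omega)^{-1}=L_N^{-1/2}\frac1{H-\omega}L_N^{1/2},\qquad
(vL_N-\omega)^{-1}v=L_N^{-1/2}\frac H{H-\omega}L_N^{-1/2}. \tag{13}
$$

Both operators are bounded uniformly in $N$. By Eqs. (2) and (12),

$$
(vL_N-\omega)(u^t-u)=ve^t+(v-s)\psi .
$$

Split $\psi$ into its entries of modulus below and above a level $b$. The large entries are bounded by $|\psi|^2/b$, so

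$$
\|u^t-u\|\le\mathrm{const}\,\Big[\|e^t\|+b\|v-s\|+\frac{\|\psi^2\|+\|s\psi^2\|}{b}\Big].
$$

At fixed $t$, the last two norms have finite Gaussian limits. Taking $N$, $l_0$, $b$ and $t$ to infinity, in that order, proves $\chi_N\to m$.

Equation (13) also gives $|\chi_N|\le\langle\phi,L_N^{-1}\phi\rangle|\omega|/\operatorname{Im}\omega$. With Eq. (10), Vitali's theorem extends the convergence across the excluded zeros. For $\mathbf q\neq0$, the same bound justifies the limit $B\to0$. This completes the proof of Eq. (5).

From here on $B=0$, and we look first at long waves in the FM phase. Put $\rho=\lambda-2G$ and $\rho_0=M^2/a$. Equation (4) becomes

$$
\rho^2=\rho_0^2-4\xi F(\xi),\qquad \xi=\omega/h,\qquad F(\xi)=\mathbb E\frac1{v-\xi}, \tag{14}
$$

with $\operatorname{Re}\rho>0$. Moreover, $R=\epsilon(\rho+\epsilon G)$, so $\rho$ acts as a frequency-dependent stiffness. The function $F$ continues from the upper half-plane to an entire function, with

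$$
\operatorname{Im}F(0)=\frac ka\,e^{-M^2/2a^2},\qquad k=\sqrt{\pi/2}.
$$

For $M>0$, $\rho$ is thus analytic near $\omega=0$, with $\rho=\rho_0-2a\omega F(0)/\rho_0+O(\omega^2)$.

The denominator of Eq. (5) equals $A(R-M\omega)+\omega(pR-\omega G)$, and $A=M^2$ at $\epsilon=\omega=0$. Its last term has real coefficients through second order in $(\epsilon,\omega)$. The leading damping therefore comes from $\rho$, and there is a pole at $\omega_q-i\Gamma_q$ with

$$
\omega_q=\frac Ma\,\epsilon+O(\epsilon^2),\qquad
\Gamma_q=\frac{\sqrt{2\pi}}{M^2}\,e^{-(J_0^2-1)/2}\,\epsilon^2+O(\epsilon^3). \tag{15}
$$

Sufficiently long spin waves thus propagate everywhere in the FM phase, with stiffness $D=M\ell^2/a$ and $\Gamma_q\propto q^4$.

The crossover appears near the SG boundary. Let $\epsilon$, $\omega$ and $|J_0-1|$ tend to zero, from either phase. Since $|h|\ge1$, Eq. (14) gives $G,h\to1$ and $F\to ik$. Hence

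$$
\rho\simeq\sqrt{M^4-4ik\omega}. \tag{16}
$$

This holds uniformly up to the real axis, because $\operatorname{Re}(-i\omega)\ge0$ prevents cancellation under the root. Define $Y=\epsilon+(\rho_0+\rho)/2$, whose modulus is of order $\epsilon+M^2+|\omega|^{1/2}$. Also define $r=\max(1-J_0,0)$. In the FM and SG phases, respectively,

$$
A=\epsilon+\gamma\Big[\frac{\rho-\rho_0}{2a}+\frac{\rho_0}{h}+\frac{M\omega G}{ah}\Big],\qquad
A=1-(1-\epsilon)(1-r)\Big(1-\frac\rho2\Big).
$$

In both cases $A\simeq Y+r$. Since $pR=o(M|Y|+|\omega|)$, Eq. (5) reduces to

$$
\chi\simeq\frac{\epsilon(\rho+\epsilon)+M^2Y+M\omega}{(Y+r)\,\epsilon(\rho+\epsilon)-MY\omega-\omega^2}. \tag{17}
$$

The errors in the numerator and in the denominator are each $o(1)$ times the sum of the moduli of their terms.

On the FM side, take $\epsilon$ of order $M^3$ and $\omega$ of order $M^4$. The numerator is dominated by $M^2Y$, and the denominator by $Y(\epsilon\rho-M\omega)$. With $\omega_q=M\epsilon$, we find

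$$
\chi\simeq\frac{M}{\omega_q\sigma-\omega},\qquad \sigma=\sqrt{1-i\omega/\omega_s},\qquad \omega_s=\frac{M^4}{\sqrt{8\pi}} . \tag{18}
$$

This denominator has no zero in the closed upper half-plane, so the limit also holds for real frequencies. The susceptibility seen by neutrons is

$$
\chi_\perp\simeq\frac{M\omega_q\,\sigma}{\omega_q^2-2i\Gamma_q\omega-\omega^2},\qquad
\frac{\Gamma_q}{\omega_q}=\frac{\omega_q}{2\omega_s}=\Big(\frac q{q_c}\Big)^2,\qquad
q_c=\frac{M^{3/2}}{(2\pi)^{1/4}\ell}. \tag{19}
$$

The damped oscillator assumed in Ref. [3] thus emerges from the model, multiplied by the factor $\sigma$. Its poles, $\pm(\omega_q^2-\Gamma_q^2)^{1/2}-i\Gamma_q$, reach the imaginary axis at $q_c$. The criterion of Ref. [3] is that their real and imaginary parts be equal in magnitude. This gives

$$
q_0=2^{-1/4}q_c=\frac{M^{3/2}}{(4\pi)^{1/4}\,\ell}\;\propto\;D^{3/2}\;\propto\;(J_0-1)^{3/4}. \tag{20}
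$$

The range of propagating waves therefore shrinks continuously to zero at the boundary, although the exchange disorder has no long-range correlations.

The shapes of both kinds of scan follow from Eq. (19). For $\omega>0$, write $\sigma=\sqrt{1+\tau}-i\sqrt\tau$ and $c=(\omega_q/\Gamma_q)^2$. Then $\omega^2/\omega_q^2=c\tau(1+\tau)$. At fixed $\mathbf q$,

$$
\frac{\chi_\perp''}{\omega}\propto\frac{P}{Q\sqrt{1+\tau}},
$$

where $P=1+(2+c)\tau+c\tau^2$ and $Q=[1-c\tau(1+\tau)]^2+4\tau(1+\tau)$. Its derivative with respect to $\tau$ has the sign opposite to that of

$$
\begin{aligned}
2(1+\tau)(PQ'-P'Q)+PQ={}&(5-6c)+(26-19c+4c^2)\tau\\
&+(44-21c+19c^2+2c^3)\tau^2\\
&+(24-4c+40c^2+11c^3)\tau^3\\
&+(4c+39c^2+21c^3)\tau^4\\
&+(14c^2+17c^3)\tau^5+5c^3\tau^6 .
\end{aligned}
$$

Every coefficient except the first is positive for $c>0$. A constant-$\mathbf q$ scan therefore has exactly one peak at positive energy if $c>5/6$, that is, for

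$$
q<(12/5)^{1/4}q_0\approx1.24\,q_0 . \tag{21}
$$

Otherwise it decreases monotonically from $\omega=0$.

For a constant-energy scan, write $\sigma=|\sigma|e^{-i\theta}$ and $\beta=\omega_q|\sigma|/\omega+\omega/(\omega_q|\sigma|)\ge2$. Then

$$
\chi_\perp''=\frac{M\sin\theta}{\omega}\,\frac{\beta}{\beta^2-4\cos^2\theta},
$$

which decreases with $\beta$. Such a scan always has a single peak at finite $q$, located at

$$
Dq^2=\omega\,(1+\omega^2/\omega_s^2)^{-1/4}. \tag{22}
$$

Equations (21) and (22) reproduce the contrast between the two kinds of scan observed beyond $q_0$ [3].

The source of the damping can be read from Eq. (4). A moment $v$ precesses locally at frequency $hv$, and frustration leaves a finite density of moments near $v=0$. These absorb at arbitrarily low frequency. The idea that nearly free, frustrated spins disturb the FM state is an old one [18]. Here their density is calculated, and their effect on $\rho$ is amplified by $1/\rho_0$ as the stiffness vanishes.

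Finally, we turn to the SG phase and its relation to the FM phase. Let $|J_0-1|\ll\epsilon\ll1$, on either side of the boundary, and let $|\omega|=O(\epsilon)$. Put $Y_0=\sqrt{-ik\omega}$. Then $Y\simeq\epsilon+Y_0$ and $R\simeq\epsilon(\epsilon+2Y_0)$. The terms of Eq. (17) that contain $M$ or $r$ are smaller than $R$ in the numerator, or $YR$ in the denominator, by a factor $O(M/\sqrt\epsilon+r/\epsilon)$. Furthermore,

$$
-\frac{\omega^2}{YR}\simeq-\frac{i\omega}{2k\epsilon}\;\frac{2Y_0^2}{(\epsilon+Y_0)(\epsilon+2Y_0)}=-\frac{i\omega}{2k\epsilon}+o(1).
$$

The last step holds because the second fraction is bounded, and tends to one unless $\omega/\epsilon\to0$. Both phases therefore have the same susceptibility,

$$
\chi\simeq\frac1{\ell^2q^2+\sqrt{-ik\omega}}\;\frac{D_sq^2}{D_sq^2-i\omega},\qquad D_s=\sqrt{2\pi}\,\ell^2 . \tag{23}
$$

It consists of a quasielastic factor with frequency scale $\propto q^4$ and a spin-diffusion factor with scale $\propto q^2$. For $\omega$ of order $\epsilon$,

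$$
\chi''\simeq\frac1{\sqrt{2k\omega}}\,\frac{D_sq^2(D_sq^2+\omega)}{D_s^2q^4+\omega^2}.
$$

Here $\chi''/\omega$ decreases with $\omega$, while a constant-energy scan peaks at $D_sq^2=(1+\sqrt2)\,\omega$. A $\mathbf q$-dependent, paramagnon-like spectrum thus persists unchanged into the SG phase.

Only at still longer wavelengths does the SG behave differently. For $\epsilon\ll r^2\ll1$ and $\omega$ of order $(r\epsilon)^{2/3}$, Eq. (17) gives

$$
\chi^{-1}\simeq r+\frac{(-i\omega)^{3/2}}{2\sqrt k\,\epsilon}.
$$

This describes strongly damped modes with $|\omega|\propto q^{4/3}$ and $|\operatorname{Im}\omega/\operatorname{Re}\omega|=1/\sqrt3$.

These results are exact for the model, but they are not a fit to Fe$_{0.7}$Al$_{0.3}$. The model has infinite coordination and collinear order, and its response is that of the ground state. The boundary is approached by changing $J_0$, so reentrance with temperature is not derived. The damping exponents, 4 for spin waves and 2 for diffusion, bracket the measured value of about 2.5. The term linear in $q$ in the empirical damping of Ref. [3] does not appear. Equations (19)–(22) can be tested in alloys close to the composition at which ferromagnetism disappears.

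In conclusion, a frustrated magnet with purely precessional dynamics has been solved for all $\mathbf q$ and $\omega$ in both its FM and SG phases. The crossover from spin waves to diffusive modes follows from the Hamiltonian, with a closed-form line shape and a critical wave number that vanishes as $D^{3/2}$. Well beyond that wave number, the two phases share one paramagnon-like spectrum. Short-range random exchange acting on soft moments is sufficient for all of these effects.

&nbsp;

[1] M. Gabay and G. Toulouse, Phys. Rev. Lett. **47**, 201 (1981).

[2] For recent measurements, see *Evolution of the spin dynamics during freezing in the spin-glass Fe$_x$Cr$_{1-x}$*, arXiv:2301.04495.

[3] W. Bao, S. Raymond, S. M. Shapiro, K. Motoya, B. Fåk, and R. W. Erwin, Phys. Rev. Lett. **82**, 4711 (1999); cond-mat/9810265.

[4] V. Gurarie and A. Altland, cond-mat/0309594.

[5] G. Bracci Testasecca, J. Niedda, A. Coraggio, R. Moessner, and A. Scardicchio, arXiv:2603.22077.

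[6] B. I. Halperin and W. M. Saslow, Phys. Rev. B **16**, 2154 (1977).

[7] H. Ochoa, arXiv:2412.18305.

[8] D. Sherrington, J. Phys. C **10**, L7 (1977).

[9] A. J. Bray and M. A. Moore, J. Phys. C **14**, 2629 (1981).

[10] J. A. Hertz and R. A. Klemm, Phys. Rev. Lett. **40**, 1397 (1978).

[11] A. Chakraborty and G. Bouzerar, arXiv:1003.2077.

[12] J. M. Kosterlitz, D. J. Thouless, and R. C. Jones, Phys. Rev. Lett. **36**, 1217 (1976).

[13] F. J. Wegner, Phys. Rev. B **19**, 783 (1979).

[14] J. W. Cable, L. David, and R. Parra, Phys. Rev. B **16**, 1132 (1977).

[15] A. S. Bandeira and R. van Handel, Ann. Probab. **44**, 2479 (2016), Theorem 1.1, combined with Gaussian concentration.

[16] The method of solving cavity equations by an iteration with reaction terms is due to E. Bolthausen, Commun. Math. Phys. **325**, 333 (2014). See also M. Bayati and A. Montanari, IEEE Trans. Inf. Theory **57**, 764 (2011), and A. Javanmard and A. Montanari, Inf. Inference **2**, 115 (2013).

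[17] G. Yang, *Tensor Programs III: Neural Matrix Laws*, arXiv:2009.10685; E. Golikov and G. Yang, Adv. Neural Inf. Process. Syst. **35** (2022).

[18] I. Ya. Korenblit and E. F. Shender, Sov. Phys. Usp. **21**, 832 (1978); W. M. Saslow and G. Parker, Phys. Rev. Lett. **56**, 1074 (1986).
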